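\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\es}{\varnothing}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
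\newtheorem{example}[thm]{Example}

\begin{document}

\title[Fusion procedure at all values of the parameter]
{Fusion procedure for the Brauer algebra\\ at all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the fusion procedure of Isaev and Molev to the Brauer algebra
$\Bc_n(\de)$ with an arbitrary complex parameter $\de$, including all
non-semisimple cases. A complete set of pairwise orthogonal primitive
idempotents is expressed through consecutive residues of a product of
$R$-matrix type factors and explicit Brauer diagrams. These sets are
compatible with the embeddings $\Bc_{n-1}(\de)\subset\Bc_n(\de)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The fusion procedure recovers primitive idempotents of the group algebra
$\CC[\Sym_n]$ from one rational function in $n$ variables, by letting the
variables tend to the contents of a standard tableau. The idea is due to
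Jucys~\cite{J} and Cherednik~\cite{Ch}, and its form with consecutive
evaluations to Molev~\cite{Mo}. Isaev and Molev~\cite{IM} carried it over
to the Brauer algebra $\Bc_n(\om)$ over the field $\CC(\om)$. They used
Nazarov's function~\cite{N2}
\begin{equation}\label{psi}
\Psi(u_1,\dots,u_n)=
\prod_{1\leqslant i<j\leqslant n}\Big(1-\frac{e_{ij}}{u_i+u_j}\Big)
\prod_{1\leqslant i<j\leqslant n}\Big(1-\frac{s_{ij}}{u_i-u_j}\Big),
\end{equation}
where both products are ordered lexicographically. Their main result
\cite[Theorem~3.4]{IM} says that if $T$ is an updown tableau with
contents $c_1,\dots,c_n$, then for suitable integers $p_r$ the expression
\begin{equation}\label{imeval}
(u_1-c_1)^{p_1}\dots(u_n-c_n)^{p_n}\,\Psi(u_1,\dots,u_n)
\big|_{u_1=c_1}\dots\big|_{u_n=c_n}
\end{equation}
is a nonzero multiple of the seminormal idempotent $E_T$. The later
versions of the procedure in \cite{IMO1}, \cite{IMO2} and \cite{Cui} also
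produce seminormal idempotents for generic parameters.

Here we replace $\om$ by an arbitrary complex number $\de$. The case of
interest is $\de\in\ZZ$. It is the one arising in invariant theory, and
the only one in which $\Bc_n(\de)$ can fail to be semisimple~\cite{W}.
There are two difficulties. The element $E_T$ may have a pole at
$\om=\de$. Moreover, the poles cannot in general be cured by adding
several $E_T$ together, because the resulting idempotents need not be
primitive. This happens already for $\Bc_3(0)$.

Our main result (Theorem~\ref{thm:main}) overcomes both difficulties. We
divide the updown tableaux into classes, and attach to each class a set
$C\subset\{1,\dots,n\}$ and a Brauer diagram $D$. For $J\subset C$ we
define $F_J\in\Bc_n(\de)$ by consecutive residues of a scalar multiple of
$\Psi$, and put
\[
G_J=F_J\,D\,F_C\,D\,F_{C\setminus J},\qquad G=\sum_{J\subset C}G_J .
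\]
Then the elements
\begin{equation}\label{introform}
G^{-1/2}\,G_J\,G^{-1/2},
\end{equation}
taken for all classes and all $J$, form a complete set of pairwise
orthogonal primitive idempotents of $\Bc_n(\de)$. Here $G^{-1/2}$ is a
terminating binomial series whose constant term is given by a product
formula. Each idempotent of this set for $\Bc_{n-1}(\de)$ is a sum of
idempotents of the set for $\Bc_n(\de)$. If $\de\notin\ZZ$, then
\eqref{introform} is the value of $E_T$, so the theorem of Isaev and Molev
is the generic case. We also find the exact order of the pole of every
$E_T$ at every $\de$. Unless $\de$ is an even integer, the whole
calculation can be done in $\Bc_n(\de)$. For even $\de$ the substitution
$\om=\de$ is made after the residues have been taken. We do not treat
fields of positive characteristic.

Much is known about the non-semisimple Brauer algebras. Their blocks were
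found by Cox, De Visscher and Martin~\cite{CDM1}, \cite{CDM2}, and their
decomposition numbers by Martin~\cite{Ma}; see also \cite{CD}. Gradings
were constructed by Ehrig and Stroppel~\cite{ES1} and by Li~\cite{Li},
and a general categorical framework is given in \cite{BSW}. The primitive
idempotents are classified up to conjugacy in \cite{CH}. Formulas for
certain central idempotents and traceless projectors appear in
\cite{KMP}, \cite{BGH} and \cite{HK}. We know of no earlier formula for a
complete set of primitive idempotents valid for all $\de$.

The proof starts from two identities of \cite{IM} and uses the
description of the blocks. Several of its other ideas are borrowed. Sums
of seminormal idempotents which admit specialization were used by Goodman
and Wenzl~\cite{GW}, Mathas~\cite{Mat} and Li~\cite{Li}. The constants
$\ga(T)$ of Sec.~\ref{sec:bra} are a version of the seminormal norms of
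Rui and Si~\cite{RS}. The pictures of Sec.~\ref{sec:cla} are the stretched
cup diagrams of Brundan and Stroppel~\cite{BS}, in the type $D$ form of
Ehrig and Stroppel~\cite{ES2}; we prove the properties that we need. The
matrix units of Sec.~\ref{sec:fus} follow the pattern familiar from
nil-Hecke algebras.

\section{The Brauer algebra and its seminormal idempotents}\label{sec:bra}

An {\it $(n,l)$-diagram\/} is a perfect matching of $n$ top dots and $l$
bottom dots. Diagrams are multiplied by placing the first above the second
and replacing each loop by a factor $\om$. The $(n,n)$-diagrams form a
basis of $\Bc_n(\om)$ over $\CC(\om)$. With a number $\de\in\CC$ in place
of $\om$ they form a basis of the complex algebra $\Bc_n(\de)$. We write
$s_{ij}$ for the transposition of $i$ and $j$, and $e_{ij}$ for the
diagram which joins $i$ to $j$ in both rows and is vertical elsewhere.
Put $s_i=s_{i,i+1}$ and $e_i=e_{i,i+1}$. Turning diagrams upside down
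defines the anti-involution $X\mapsto X^*$.

Fix $\de\in\CC$ and set $\ve=\om-\de$. For a linear combination $X$ of
diagrams, let $\ord X$ be the least order of vanishing of its coefficients
at $\om=\de$. We call $X$ {\it regular\/} if $\ord X\geqslant0$, and then
denote its value at $\om=\de$ by $\overline X$. The ring of regular
scalars is denoted by $\Oc$.

An {\it updown tableau\/} of length $n$ is a sequence
$T=(\La_1,\dots,\La_n)$ of Young diagrams in which step $r$, from
$\La_{r-1}$ to $\La_r$, adds or removes one box; here $\La_0=\es$. Its
{\it shape\/} is $\La_n$. It is {\it standard\/} if all steps are
additions. For a box $\alpha$ in row $i$ and column $j$ put
$c(\alpha)=(\om-1)/2+j-i$. The {\it content\/} $c_r(T)$ of step $r$ is
$c(\alpha)$ if the step adds $\alpha$, and $-c(\alpha)$ if it removes
$\alpha$. In particular, $c_1=(\om-1)/2$. In this section $U$ denotes
$(\La_1,\dots,\La_{n-1})$.

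We recall some facts from \cite{LR}, \cite{N1} and \cite{W}. The algebra
$\Bc_n(\om)$ is split semisimple. Its irreducible modules $V_\la$ and
primitive central idempotents $z_\la$ are labelled by the partitions of
$n,n-2,\dots$. The Jucys--Murphy element
\[
x_r=\frac{\om-1}{2}+\sum_{j<r}(s_{jr}-e_{jr})
\]
commutes with $\Bc_{r-1}(\om)$. The elements $E_T=E_U\,z_{\La_n}$ form a
complete set of pairwise orthogonal idempotents of rank one, and
\[
E_T^*=E_T,\qquad x_rE_T=E_T\,x_r=c_r(T)\,E_T .
\]
Since $E_T\,e_{n-1}=0$ unless $\La_n=\La_{n-2}$, we have
\begin{equation}\label{nat}
z_\la\,d=d\,z_\la
\end{equation}
for every $(n,l)$-diagram $d$ with no edge joining two bottom dots. On the
right, $z_\la$ is taken in $\Bc_l(\om)$.

Let $\cl:\Bc_n(\om)\to\Bc_{n-1}(\om)$ be the map which joins the last top
dot to the last bottom dot. By \cite[Sec.~3]{N1},
\begin{equation}\label{kappa}
\cl(E_T)=\kappa(\La_{n-1},\La_n)\,E_U,\qquad
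\kappa(\La_{n-1},\La_n)=(2b+1)\prod_{b'}\frac{b+b'}{b-b'},
\end{equation}
where $b=c_n(T)$ and $b'$ runs over the contents of all other possible
steps from $\La_{n-1}$. The formula is proved there for integer values of
the parameter, and so it holds as an identity of rational functions.

If $t$ is standard of length $l$, then all $e_j$ annihilate $E_t$. The
quotient map from $\Bc_l(\om)$ to the group algebra of $\Sym_l$ takes
$E_t$ to Young's idempotent $P_t\in\CC[\Sym_l]$. If the exchange of $j$
and $j+1$ turns $t$ into a standard tableau $t'$, then Young's seminormal
form gives
\begin{equation}\label{young}
E_t\,s_j=E_t\,s_j\,E_{t'}+a\,E_t,\qquad
E_{t'}\,s_j\,E_t\,s_j\,E_{t'}=(1-a^2)\,E_{t'},
\end{equation}
with $a=\big(c_{j+1}(t)-c_j(t)\big)^{-1}$.

We normalize the function \eqref{psi} by setting
\begin{equation}\label{psihat}
\wh\Psi(u_1,\dots,u_n)=\prod_{r=1}^n\frac{1}{u_r-c_1}\,
\prod_{i<j}\frac{(u_i-u_j)^2}{(u_i-u_j)^2-1}\ \Psi(u_1,\dots,u_n).
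\end{equation}
By \cite[Lemma~3.5]{IM} we have $\wh\Psi=\Theta_1\dots\Theta_n$, where
\begin{multline*}
\Theta_r(u_1,\dots,u_r)=\frac{1}{u_r-c_1}
\prod_{j<r}\frac{(u_j-u_r)^2}{(u_j-u_r)^2-1}\\
\times\Big(1-\frac{e_{r-1,r}}{u_{r-1}+u_r}\Big)\dots
\Big(1-\frac{e_{1r}}{u_1+u_r}\Big)
\Big(1-\frac{s_{1r}}{u_1-u_r}\Big)\dots
\Big(1-\frac{s_{r-1,r}}{u_{r-1}-u_r}\Big).
\end{multline*}
By \cite[Lemma~3.6]{IM},
\begin{equation}\label{imlemma}
E_U\,\Theta_n\big(c_1(U),\dots,c_{n-1}(U),u\big)=E_U\,(u-x_n)^{-1}.
\end{equation}

Next we attach a diagram and a constant to $T$. Label each box of $\La_r$
by the number of the latest step, up to $r$, at which it was added. The
labels increase along rows and columns. If step $r$ removes a box with
label $j$, we say that $j$ and $r$ are {\it paired}. Put
\[
D_T=\prod e_{jr},
\]
the product over all such pairs, which are disjoint. Define $\ga(T)$
recursively, starting from $1$ for $n=0$. If step $n$ is an addition, then
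$\ga(T)=\ga(U)$. If it removes a box $\alpha$, then
\begin{equation}\label{gamma}
\ga(T)=\ga(U)\,\kappa(\La_n,\La_{n-1})\,\theta,\qquad
\theta=\prod_\beta\Big(1-\frac{1}{(c(\alpha)-c(\beta))^2}\Big),
\end{equation}
where $\beta$ runs over the boxes of $\La_{n-1}$ whose label exceeds that
of $\alpha$. Such a box lies neither weakly north-west nor weakly
south-east of $\alpha$. Hence $\theta$ is a nonzero rational number, and
$\ga(T)\neq0$.

\begin{prop}\label{prop:gamma}
For every updown tableau $T$ we have
\[
E_T\,D_T\,E_T=\ga(T)\,E_T\qquad\text{and}\qquad
\ord\big(\ga(T)\,E_T\big)\leqslant0 .
\]
\end{prop}

\begin{proof}
Let $\la=\La_n$ and $l=|\la|$. Let $t=t(T)$ be the standard tableau
obtained by renumbering the labels of $\La_n$ in increasing order. Let
$d_T$ be the $(n,l)$-diagram which joins the paired top dots to each
other, and joins the remaining top dots to the bottom dots in increasing
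order. Thus $D_T=d_Td_T^*$.

Let $M_{n,l}$ be the span of the $(n,l)$-diagrams modulo those with an
edge joining two bottom dots. It is a free right module over
$\CC(\om)[\Sym_l]$, with a basis $\{d_a\}$ formed by the diagrams whose
through strands do not cross. Denote by $v_T$ the image of $E_Td_T$ in
$M_{n,l}$. We show by induction on $n$ that
\begin{equation}\label{induct}
d_T^*\,E_T\,d_T=\ga(T)\,E_t,\qquad \ord v_T\leqslant0 .
\end{equation}
Note that $E_TD_TE_T$ is a multiple of $E_T$, and the first relation in
\eqref{induct} forces the factor to be $\ga(T)$. This gives the first
claim of the proposition. It also gives $E_Td_TE_t=E_Td_T$, so that
$v_T=v_TP_t$.

We will use the following observation. Suppose that $a$ is an element of
the complex group algebra of a symmetric group containing $\Sym_l$, and
$P_t\,a\neq0$. Then right multiplication by $a$ is injective on the
minimal left ideal $\CC[\Sym_l]P_t$. As it does not depend on $\om$, it
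preserves the order of the elements of $\CC(\om)[\Sym_l]P_t$.

Suppose that step $n$ is an addition. Then $d_T$ is $d_U$ with an extra
vertical edge. By \eqref{nat},
\[
d_T^*E_Td_T=\ga(U)\,E_{t(U)}\,z_\la=\ga(T)\,E_t .
\]
Moreover, $v_T$ is obtained from $v_U$ by adding a vertical edge and
multiplying by $P_t$. Since $P_{t(U)}P_t\neq0$, we get
$\ord v_T=\ord v_U$.

Now suppose that step $n$ removes a box $\alpha$, and let $q$ be the entry
of $t(U)$ in $\alpha$. Put $\sigma=s_qs_{q+1}\dots s_l$. Moving the last
top dot of $d_T$ to the end of the bottom row turns it into $d_U\sigma$.
Let $t_0=t(U)$, and obtain $t_{i+1}$ from $t_i$ by exchanging $q+i$ and
$q+i+1$. These tableaux are standard, and the last of them, $t'$, is $t$
with $\alpha$ added. Apply the first relation of \eqref{young} repeatedly:
\[
E_{t_0}\,\sigma\,z_\la=E_{t_0}\,s_q\,E_{t_1}\,s_{q+1}\dots s_l\,E_{t'},
\qquad z_\la\in\Bc_l(\om).
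\]
Indeed, in every other term the box $\alpha$ keeps an entry not exceeding
$l$, so that the term is annihilated by $z_\la$. The second relation of
\eqref{young} now gives
$z_\la\sigma^*E_{t_0}\sigma z_\la=\theta\,E_{t'}$. By \eqref{nat} and
\eqref{kappa},
\[
d_T^*E_Td_T=\cl\big(z_\la\,\sigma^*d_U^*E_Ud_U\,\sigma z_\la\big)
=\ga(U)\,\theta\,\cl(E_{t'})=\ga(T)\,E_t .
\]
The same move of the last dot turns $E_Td_T$ into $E_Ud_U\sigma z_\la$,
and it preserves the edges between bottom dots. Hence every coefficient of
$v_U\sigma P_{t'}$ is a coefficient of $v_T$. Since
$P_{t_0}\sigma P_{t'}\neq0$, we get $\ord v_T\leqslant\ord v_U$. This
proves \eqref{induct}.

Finally, write $v_T=\sum_a d_a\,g_a$ with
$g_a\in\CC(\om)[\Sym_l]P_t$. The part of
$\ga(T)E_T=(E_Td_T)(E_Td_T)^*$ with $l$ through strands is
$\sum_{a,b}d_a\,g_ag_b^*\,d_b^*$, and different pairs $(a,b)$ involve
different diagrams. Choose $a$ with $\ord g_a\leqslant0$, and let $f$ be
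the leading Laurent coefficient of $g_a$. Then $ff^*=fP_tf^*\neq0$,
because $P_t=P_t^*$ has rank one. Thus $\ord(g_ag_a^*)\leqslant0$, which
gives the second claim.
\end{proof}

\section{Classes of updown tableaux}\label{sec:cla}

The {\it residues\/} $i_1,\dots,i_n$ of an updown tableau are the values
of its contents at $\om=\de$. Thus
\begin{equation}\label{res}
c_r=i_r+\ve/2\ \ \text{for an addition},\qquad
c_r=i_r-\ve/2\ \ \text{for a removal}.
\end{equation}
Until the last paragraph of this section we assume that $\de\in\ZZ$.

Represent a partition $\la$, with conjugate $\la'$, by {\it particles\/}
at the positions
\[
h_j=\de/2+j-1-\la'_j,\qquad j\geqslant1 .
\]
An addition moves one particle one unit to the left, to a vacant position,
and a removal moves one to the right. A move from $h$ to $h'$ has residue
$(h^2-h'^2)/2$. We say that a particle at $h$ occupies the {\it site\/}
$|h|$. Its {\it sign\/} is the sign of $h$ if $h\neq0$. A particle at $0$
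is given the sign which makes the number of negative particles even. The
{\it parity\/} of $\la$ is the parity of the number of negative particles.

Two partitions are {\it linked\/} if they have the same number of
particles at each site and the same parity. Equivalently, their sequences
$(h_j)$ differ by a permutation and an even number of sign changes. Two
updown tableaux of length $n$ belong to the same {\it class\/} if their
$r$-th diagrams are linked for every $r$. The residues of a tableau
determine the numbers of particles at all sites at all times, and
conversely. In particular, they are constant on a class.

Let $\Delta(\la)$ be the cell module of $\Bc_n(\de)$, obtained by
specializing $V_\la$. We will use the following result of
\cite[Corollary~6.7 and Sec.~8]{CDM1}, in the form given in
\cite[Theorem~4.2]{CDM2}: {\it if $\Delta(\la)$ and $\Delta(\mu)$ lie in
the same block, then $\la$ and $\mu$ are linked}. (For $\de=0$ the
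partition $\es$ labels no simple module, but $\Delta(\es)$ is a quotient
of $\Delta((2))$, and $\es$ is linked to $(2)$.) The block idempotents of
$\Bc_n(\de)$ lift to central idempotents over $\CC[[\ve]]$. Hence the sum
of the $z_\la$ over all $\la$ linked to a given partition is regular.
Multiplying such sums for the algebras $\Bc_1(\om),\dots,\Bc_n(\om)$, we
find that
\begin{equation}\label{ek}
E_K=\sum_{S\in K}E_S\quad\text{is regular for every class }K .
\end{equation}

We now draw a picture of $K$. Take horizontal levels $0,1,\dots,n$, from
bottom to top. On level $r$ mark the sites which hold exactly one particle
of $\La_r$. Suppose that step $r$ moves a particle from the site $a$ to
the site $a'$. Join the marks at all other sites on levels $r-1$ and $r$
vertically. Two marks remain, and we join them by the {\it piece\/} of
step $r$, as follows. If $a=a'=1/2$, the piece is a vertical segment.
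Otherwise consider the numbers of particles at $a$ and $a'$ before the
step. The piece is
\begin{itemize}
\item a {\it segment\/} between the two levels, if these numbers are
$(1,0)$ or $(2,1)$;
\item a {\it cup\/} with both ends on level $r$, if they are $(2,0)$;
\item a {\it cap\/} with both ends on level $r-1$, if they are $(1,1)$.
\end{itemize}
Call the piece {\it twisted\/} if the parity changes at step $r$. This
means that the moving particle changes its sign, which is possible only if
$a=a'$ or one of $a,a'$ is $0$.

The picture consists of disjoint curves and depends only on $K$. Closed
curves are called {\it circles}, curves with both ends on level $n$ are
{\it arcs}, and curves from level $0$ to level $n$ are {\it rays}. Let $C$
be the set of the last steps whose pieces lie on the circles, one for each
circle. We say that these steps {\it close\/} the circles. Let $A$ be the
corresponding set for the arcs. Put $k=|C|$ and $m=|A|$.

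\begin{example}\label{ex:class}
For $\de=0$ the positions for the partitions $\es$, $(1)$ and $(2)$ are
$(0,1,2,\dots)$, $(-1,1,2,\dots)$ and $(-1,0,2,\dots)$. The tableaux
$((1),\es)$ and $((1),(2))$ form a class. Its pieces are a cap and a cup,
and it has one arc. Appending $(1)$ to both tableaux gives a class with
one circle and no arcs, for which $C=\{3\}$.

For $\de=2$ the tableaux $((1),\es)$ and $((1),(1^2))$ have the same
residues $(1/2,-1/2)$. They lie in different classes, since their shapes
have different parities.
\qed
\end{example}

A tableau $S\in K$ gives a sign to every mark, namely the sign of the
particle at that site.

\begin{prop}\label{prop:class}
{\rm(i)} For every way of declaring each step in $C\cup A$ to be an
addition or a removal, there is exactly one such tableau in $K$. Two
tableaux in $K$ have the same shape if and only if they make the same
choices on $A$.

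{\rm(ii)} Suppose that $S\in K$ closes $k_+$ circles by additions and
$k_-$ circles by removals, and that $m_+$ arcs have the sign $+$ at their
right end. Then
\[
\ord\ga(S)=m_++k_+-k_- .
\]
\end{prop}

\begin{proof}
A site with two particles holds one of each sign. Therefore the signs
given by $S$ obey the following rule: they are equal at the two ends of a
segment and opposite at the two ends of a cup or a cap, except that the
reverse holds for a twisted piece. Conversely, suppose that signs obey
this rule and agree on level $0$ with those of $\es$. Then they describe a
sequence of moves of one particle to a vacant neighbouring position, with
the prescribed parities, and hence a tableau in $K$.

So the signs are fixed on every curve which meets level $0$, and can be
reversed independently on each circle and each arc. Such a reversal
changes the direction of the move at precisely the steps whose pieces lie
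on that curve. The shape is changed if and only if some arc is reversed,
since an arc has an end at a nonzero site. This proves (i).

For (ii), consider a removal which moves a particle from $h$ to $h+1$. Let
$\nu$ be the indicator function of the set of positions after the move. In
the formula \eqref{kappa} for $\kappa(\La_r,\La_{r-1})$ we have
$\overline b=h+1/2$, and every factor has order $0$ or $1$. The factor
$2b+1$ vanishes at $\om=\de$ exactly when $h=-1$. One factor $b+b'$
vanishes exactly when $h\neq-1/2$ and a particle can move from $-h$ to
$-h-1$. One factor $b-b'$ vanishes exactly when a particle can move from
$-h-1$ to $-h$. Thus
\[
\ord\kappa(\La_r,\La_{r-1})=\nu(-h)-\nu(-h-1)+[\,h=-1\,]-[\,h=-1/2\,],
\]
where a bracket is $1$ if the condition holds and $0$ otherwise. Since
$\nu(h)=0$ and $\nu(h+1)=1$, this is $0$ for $h=-1/2$. In all other cases
it is the number of other particles at the site $|h|$ minus the number of
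other particles at the site $|h+1|$. So it is $1$ for a cup, $-1$ for a
cap and $0$ for a segment. Furthermore, a cup is a removal if and only if
its right end is $+$, and a cap is a removal if and only if its right end
is $-$. Hence
\begin{equation}\label{degree}
\ord\ga(S)=\#\{\text{cups with right end }+\}-\#\{\text{caps with right end }-\}.
\end{equation}

We evaluate \eqref{degree} by building the picture from the bottom. Call a
ray {\it odd\/} if its top end is $-$, and an arc {\it odd\/} if its ends
have equal signs. Call a ray or an arc {\it exposed\/} if no arc encloses
it and no ray lies to its left. We prove (ii) together with the assertion
that all odd rays and arcs are exposed. Both hold for $n=0$, where only
the site $0$ can have the sign $-$.

A twisted piece acts as an untwisted one, preceded or followed by a change
of sign at the leftmost mark. This mark belongs to an exposed curve and is
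not the right end of an arc, so the change affects neither assertion.
Untwisted segments and cups clearly preserve both assertions.

It remains to add an untwisted cap on neighbouring marks $p<q$ with
opposite signs. It contributes $-1$ to \eqref{degree} if $p$ is $+$, and
$0$ otherwise. Since the curves are disjoint, there are four cases.

(a) The marks $p$ and $q$ are the ends of one arc. The arc and the cap
together contribute $1$ if the cap is an addition, and $-1$ if it is a
removal.

(b) The mark $p$ is the right end of an arc $\Gamma$. The contribution of
$\Gamma$ cancels that of the cap. If $q$ is also the right end of an arc,
then that arc encloses $\Gamma$, so $\Gamma$ is not odd. The left end of
$\Gamma$ becomes the right end of the new arc, and it has the sign of $q$,
as required. Otherwise either the new curve is a ray, or it inherits the
right end of the arc through $q$.

(c) The mark $p$ is a left end or lies on a ray, and $q$ is the left end
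of an arc $\Gamma$. Then $\Gamma$ is not exposed, so it is not odd, and
its right end has the sign of $p$. Its contribution cancels that of the
cap. Either the new curve is a ray, or it inherits the right end of the
arc through $p$.

(d) Both marks lie on rays. The second ray is not exposed, so $q$ is $+$
and the cap contributes $0$.

In cases (b) and (c), the new curve can be odd only if one of its two
constituents is odd, and it is exposed if one of them is exposed. In all
cases the other exposed curves remain exposed. This completes the
induction.
\end{proof}

Call $S\in K$ {\it restricted\/} if $m_+=0$. By
Proposition~\ref{prop:class}, the class contains $2^k$ restricted
tableaux, all of the same shape. We denote them by $T_J$, where
$J\subset C$ is the set of closing steps which are additions. Then
\begin{equation}\label{orders}
\ord\ga(T_\es)=-k,\qquad\text{and}\qquad
\ord\ga(S)=k+m\ \text{ for some }S\in K .
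\end{equation}

If $\de\notin\ZZ$, then a tableau is determined by its residues, and no
factor in \eqref{kappa} vanishes at $\om=\de$. In this case we let every
tableau be restricted and form a class by itself, with $C=A=\es$.
Proposition~\ref{prop:class} and \eqref{orders} remain true, and
\eqref{ek} will follow from Lemma~\ref{lem:res} below.

\section{The fusion procedure}\label{sec:fus}

Let $\de$ be any complex number. Fix a class $K$ with residues
$i_1,\dots,i_n$, and let $c_1,\dots,c_n$ be the contents of one of its
tableaux. For each $r$ with $i_r=-1/2$, let $r'$ be the largest index less
than $r$ with $i_{r'}=1/2$; take $r'=1$ if there is no such index. Put
\[
\chi(u_1,\dots,u_n)=\prod_{r:\ i_r=-1/2}\ \frac12
\Big(1+\frac{(u_r-i_r)(u_{r'}-i_{r'})}{(c_r-i_r)(c_{r'}-i_{r'})}\Big).
\]
Note that $\chi=1$ unless $\de$ is an even integer. Denote by $\Res_r$ the
sum of the residues in the variable $u_r$ at the two points
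$i_r\pm\ve/2$. For $J\subset C$ define
\begin{equation}\label{fj}
F_J=\Big(\Res_n\dots\Res_1\ \chi(u_1,\dots,u_n)
\prod_{r\in J}(u_r-i_r)\ \wh\Psi(u_1,\dots,u_n)\Big)\Big|_{\om=\de}.
\end{equation}
Let $D=D_{T_\es}$, and let $g$ be the value of $\ve^k\ga(T_\es)$ at
$\om=\de$. It is nonzero by \eqref{orders}. Set
\[
G_J=F_J\,D\,F_C\,D\,F_{C\setminus J},\qquad G=\sum_{J\subset C}G_J,
\]
and
\begin{equation}\label{root}
G^{-1/2}=\frac1g\,\sum_{j=0}^n\frac{1}{4^j}\binom{2j}{j}
\Big(F_\es-\frac{G}{g^2}\Big)^j,
\end{equation}
where the zeroth power is understood as $F_\es$.

\begin{thm}\label{thm:main}
For every $\de\in\CC$ the elements \eqref{fj} are well defined. If $\de$
is not an even integer, they can be computed by setting $\om=\de$ in
\eqref{psihat} and taking the consecutive residues at
$u_1=i_1,\dots,u_n=i_n$. For a restricted tableau $T=T_J$ put
\[
\Ec_T=G^{-1/2}\,G_J\,G^{-1/2}.
\]
\begin{itemize}
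\item[(i)] As $T$ runs over all restricted tableaux of length $n$, the
$\Ec_T$ form a complete set of pairwise orthogonal primitive idempotents
of $\Bc_n(\de)$.
\item[(ii)] If $T$ has shape $\la$, then $\Bc_n(\de)\,\Ec_T$ is the
projective cover of the simple head $L(\la)$ of $\Delta(\la)$.
\item[(iii)] For every restricted tableau $U$ of length $n-1$, the
idempotent $\Ec_U$ is the sum of a subset of the $\Ec_T$.
\end{itemize}
\end{thm}

\begin{proof}
We divide the argument into four lemmas. Put $y_r=x_r-i_r$ and
$y_I=\prod_{r\in I}y_r$, and use the same symbols for their values in
$\Bc_n(\de)$. For $S\in K$ the eigenvalue $y_r(S)$ of $y_r$ on $E_S$ is
$\pm\ve/2$, as in \eqref{res}.

\begin{lem}\label{lem:res}
For any polynomial $f$ in $u_1,\dots,u_n$ over $\CC(\om)$,
\begin{equation}\label{ressum}
\Res_n\dots\Res_1\,f\,\wh\Psi=\sum_S f\big(c_1(S),\dots,c_n(S)\big)\,E_S,
\end{equation}
summed over the tableaux $S$ with residues $i_1,\dots,i_n$. If $f$ has
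complex coefficients, then this element is regular, and its value is the
consecutive residue of $f\,\wh\Psi|_{\om=\de}$ at $u_1=i_1,\dots,u_n=i_n$.
Moreover, $F_J=\overline{y_JE_K}$.
\end{lem}

\begin{proof}
We claim that the first $r-1$ operations produce the sum of the terms
$f\,E_W\,\Theta_r\dots\Theta_n$. Here $W$ runs over the tableaux with
residues $i_1,\dots,i_{r-1}$, and the contents of $W$ are substituted for
$u_1,\dots,u_{r-1}$. Indeed, by \eqref{imlemma},
\[
E_W\,\Theta_r=\sum_{W'}\frac{E_{W'}}{u_r-c_r(W')},
\]
where $W'$ runs over the extensions of $W$ by one step. The poles in $u_r$
of the later factors depend on $u_{r+1},\dots,u_n$ and do not contribute
to $\Res_r$. The claim follows by induction, and it gives \eqref{ressum}.

Choose small numbers $0<\rho_1<\dots<\rho_n$. For $|\ve|<\rho_1$, none of
the denominators $u_r-c_1$, $u_r\pm u_j$ and $u_r-u_j\pm1$ vanishes on the
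torus $|u_r-i_r|=\rho_r$, $r=1,\dots,n$. So if $f$ has complex
coefficients, the integral of $(2\pi\sqrt{-1})^{-n}f\,\wh\Psi$ over this
torus is holomorphic in $\ve$. Integrate over $u_1$, then over $u_2$, and
so on. At each stage the poles which depend on later variables lie outside
the contour. Therefore the integral equals \eqref{ressum} for $\ve\neq0$,
and it equals the consecutive residue for $\ve=0$.

For the last statement we check that, on the contents of a tableau $S$
occurring in \eqref{ressum}, the value of $\chi$ is $1$ if $S\in K$ and
$0$ otherwise. This is clear for $\de\notin\ZZ$. For odd $\de$ the parity
changes exactly at the steps with residue $0$, so the residues determine
the class. Let $\de$ be even. The steps with residues $1/2$ and $-1/2$
alternate, bringing a particle to the site $0$ and taking it away. The
parity is even while this site is occupied, and the other steps do not
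change it. If a particle arrives at step $r'$ and leaves at step $r$, then
$\La_{r'-1}$ and $\La_r$ have the same parity if and only if one of these
two steps is an addition and the other a removal. If the particle leaving
at step $r$ has been at $0$ from the start, then the parity of $\La_r$ is
determined by the type of step $r$, while step $1$ is always an addition.
Hence $S\in K$ if and only if all the products $y_r(S)\,y_{r'}(S)$ take
the same values as for the chosen tableau of $K$. This is the condition
detected by $\chi$. Thus the expression in brackets in \eqref{fj} equals
$y_JE_K$, which is regular by \eqref{ek}.
\end{proof}

Let $\Ac$ be the algebra of all regular linear combinations of the $E_S$
with $S\in K$. Let $\Zc$ be its subalgebra of those combinations in which
the coefficient of $E_S$ depends only on the shape of $S$.

\begin{lem}\label{lem:alg}
We have $\ord E_S=-(k+m)$ for all $S\in K$. The elements $y_IE_K$ with
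$I\subset C\cup A$ form an $\Oc$-basis of $\Ac$, and those with
$I\subset A$ form an $\Oc$-basis of $\Zc$. Their values are linearly
independent, so that
\[
\overline\Ac\cong\CC[\,y_r:r\in C\cup A\,]/(y_r^2),\qquad
\overline\Zc\cong\CC[\,y_r:r\in A\,]/(y_r^2).
\]
\end{lem}

\begin{proof}
Put $Q=C\cup A$. We have $y_r^2E_K=\ve^2E_K/4$, and
Proposition~\ref{prop:class}(i) gives
\[
E_S=\prod_{r\in Q}\frac{y_r+y_r(S)}{2\,y_r(S)}\ E_K .
\]
Hence $\ve^{k+m}E_S$ is regular with the value $\pm\,y_QF_\es$. By
\eqref{orders} and Proposition~\ref{prop:gamma}, this value is nonzero for
some $S$, and so for all $S$. This proves the first statement.

Suppose that there is a nontrivial linear relation between the elements
$y_IF_\es$. Take a minimal set $I$ occurring in it and multiply the
relation by $y_{Q\setminus I}$. We get $y_QF_\es=0$, a contradiction. So
the values of the $y_IE_K$ are linearly independent, and a combination of
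the $y_IE_K$ is regular only if its coefficients are. It remains to note
that, by Proposition~\ref{prop:class}(i), the two families are bases of
the respective spaces over $\CC(\om)$.
\end{proof}

In particular, $\Ac$ and $\overline\Ac$ are local algebras. For an element
$\sum\phi(S)E_S$ of $\Ac$, the number $\overline{\phi(S)}$ does not depend
on $S$. It is the constant term of the value of this element in
$\overline\Ac$.

\begin{lem}\label{lem:units}
The element $G$ is invertible in $\overline\Ac$, and \eqref{root} is a
square root of its inverse. Put
\[
\di=G^{-1/2}\,D\,F_C\,D\,G^{-1/2},\qquad
\Ec_{IJ}=y_I\,\di\,y_{C\setminus J}\qquad(I,J\subset C).
\]
Then the $\Ec_{IJ}$ are matrix units with $\sum_J\Ec_{JJ}=F_\es$. They
identify $F_\es\Bc_n(\de)F_\es$ with the algebra of $2^k\times2^k$
matrices over $\overline\Zc$.
\end{lem}

\begin{proof}
Introduce the regular elements
\[
Y=\prod_{r\in C}(y_r-\ve/2)\,E_K,\qquad X=E_K\,D\,Y\,D\,E_K,\qquad
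\wt G=\sum_{J\subset C}y_J\,X\,y_{C\setminus J}.
\]
The values of $Y$ and $\wt G$ are $F_C$ and $G$. The element $Y$ is
$(-\ve)^k$ times the sum of the $E_S$ over those $S\in K$ which close all
circles by removals. There is one such $S$ of each shape $\mu$ occurring
in $K$. Hence $X$ has rank at most one in $V_\mu$, and it acts as zero in
the other irreducible modules.

For $S,S'\in K$ we have
\begin{equation}\label{gdiag}
E_S\,\wt G\,E_{S'}=\prod_{r\in C}\big(y_r(S)+y_r(S')\big)\ E_S\,X\,E_{S'} .
\end{equation}
This vanishes unless $S$ and $S'$ have the same shape and make the same
choices on $C$, that is, unless $S=S'$. Thus $\wt G\in\Ac$. By
Proposition~\ref{prop:gamma}, the coefficient of $E_{T_\es}$ in $\wt G$ is
$\ve^{2k}\ga(T_\es)^2$, whose value is $g^2\neq0$. Therefore $\wt G$ is
invertible in $\Ac$, and $F_\es-G/g^2$ lies in the maximal ideal of
$\overline\Ac$. The $(n+1)$-st power of this ideal is zero, because
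$k+m\leqslant n$. So \eqref{root} is the binomial series for the inverse
square root of $G$.

Put $X'=\wt G^{-1}X$. By \eqref{gdiag}, the diagonal entry of $X'$ at $S$
is $\prod_{r\in C}(2\,y_r(S))^{-1}$. Taking the trace in $V_\mu$ we obtain
\[
\tr\big(y_{C\setminus J}\,y_I\,X'\big)
=2^{-k}\sum_S\frac{y_I(S)}{y_J(S)}=[\,I=J\,],
\]
since the signs of the $y_r(S)$, $r\in C$, take all possible values once
as $S$ runs over the tableaux of shape $\mu$ in $K$. An operator $X'$ of
rank one satisfies $X'aX'=\tr(aX')X'$ for all $a$. Hence the regular
elements $M_{IJ}=y_IX'y_{C\setminus J}$ are matrix units. We have
$\sum_JM_{JJ}=\wt G^{-1}\wt G=E_K$, and each $M_{JJ}$ has rank one in each
of the modules $V_\mu$.

The algebra $\Zc$ is central in $E_K\Bc_n(\om)E_K$. If
$a=M_{JJ}\,a\,M_{JJ}$ is regular, then $z=\sum_IM_{IJ}\,a\,M_{JI}$ is
regular and acts as a scalar on each $E_KV_\mu$. So $z\in\Zc$ and
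$a=zM_{JJ}$. It follows that the regular elements of $E_K\Bc_n(\om)E_K$
form the matrix algebra over $\Zc$ with the matrix units $M_{IJ}$. Now set
$\om=\de$, and observe that $\Ec_{IJ}$ is conjugate to
$\overline{M_{IJ}}$ by the element $G^{-1/2}$ of $\overline\Ac$.
\end{proof}

We have $\Ec_{T_J}=\Ec_{JJ}$. This idempotent is primitive because
$\overline\Zc$ is local. The idempotents $F_\es=\overline{E_K}$ of the
various classes are pairwise orthogonal and add up to $1$. This proves
part (i).

For part (ii), let $L(\mu)$ be the simple module with
$\Ec_T\,L(\mu)\neq0$. Since $M_{JJ}$ has rank one in $V_\la$, the
idempotent $\Ec_T$ acts nontrivially on $\Delta(\la)$. Hence $L(\mu)$ is a
composition factor of $\Delta(\la)$. By the cellular structure of
$\Bc_n(\de)$, see \cite{GL}, either $\mu=\la$ or $|\mu|>|\la|$. In the
second case $D$, which has $|\la|$ through strands, annihilates $L(\mu)$,
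and so does $\Ec_T$. Thus $\mu=\la$.

Part (iii) rests on a uniqueness property. For $B\subset C$, call an
element $\xi$ of $F_\es\Bc_n(\de)F_\es$ a {\it $B$-element\/} if
$\xi^*=\xi$, it commutes with $y_r$ for all $r\in C\setminus B$, and the
products $y_I\,\xi\,y_{B\setminus J}$ with $I,J\subset B$ are matrix units
whose diagonal sum is $F_\es$. For example, $\di$ is a $C$-element.

\begin{lem}\label{lem:unique}
For each $B\subset C$ there is at most one $B$-element.
\end{lem}

\begin{proof}
Any $B$-element $\xi$ satisfies
\[
\xi\,y_{B\setminus J}\,y_I\,\xi=[\,I=J\,]\,\xi,\qquad
y_B\,\xi\,y_B=y_BF_\es .
\]
The second relation is the formula for the diagonal sum multiplied by
$y_B$. Given two $B$-elements $\xi$ and $\eta$, put
\[
b=\sum_{J\subset B}y_J\,\eta\,y_B\,\xi\,y_{B\setminus J}.
\]
These relations show that $b\,\xi=\eta\,y_B\,\xi=\eta\,b$, and that
exchanging $\xi$ and $\eta$ gives the inverse of $b$ in
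$F_\es\Bc_n(\de)F_\es$. Since $y_r^2F_\es=0$, the element $b$ commutes
with $y_r$ for $r\in B$. It also commutes with $y_r$ for
$r\in C\setminus B$ and with $\overline\Zc$, and hence with
$\overline\Ac$.

By Lemma~\ref{lem:units}, the algebra $F_\es\Bc_n(\de)F_\es$ acts
faithfully on its left ideal
$\bigoplus_I\overline\Zc\,\Ec_{IC}=\overline\Ac\,\di$, which is a free
$\overline\Ac$-module of rank one. Therefore $b\in\overline\Ac$, and so
$b^*=b$. Applying the anti-involution to $b\,\xi=\eta\,b$ we get
$\xi\,b=b\,\eta$. It follows that $b^2$ commutes with $\xi$. An invertible
element of a finite-dimensional local algebra over $\CC$ is a polynomial
in its square. Thus $b$ commutes with $\xi$, and $\eta=\xi$.
\end{proof}

Let $U$ be a restricted tableau of length $n-1$. Denote the data of its
class by $K'$, $C'$ and $\di'$, and let $J\subset C'$ be the subset
corresponding to $U$. Suppose that the tableaux of $K$ extend tableaux of
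$K'$. Then $C$ is either $C'$ or $C'\cup\{n\}$, and $F_\es$ is the product
of $\overline{E_{K'}}$ and a central idempotent of $\Bc_n(\de)$. Since
$x_n$ commutes with $\di'$, the product $\di'F_\es$ is a $C'$-element.

If $C=C'$, then Lemma~\ref{lem:unique} gives $\di'F_\es=\di$, and so
$\Ec_UF_\es=\Ec_{JJ}$. If $C=C'\cup\{n\}$, then $y_n\di+\di y_n$ commutes
with $y_n$, and for $I,I'\subset C'$ we have
\[
y_I\,(y_n\di+\di y_n)\,y_{C'\setminus I'}
=\Ec_{I\cup\{n\},\,I'\cup\{n\}}+\Ec_{II'} .
\]
So it is a $C'$-element and must equal $\di'F_\es$. Hence
$\Ec_UF_\es=\Ec_{J\cup\{n\},\,J\cup\{n\}}+\Ec_{JJ}$. For all other classes
$\Ec_UF_\es=0$. Summing over the classes proves part (iii).
\end{proof}

The next corollary describes how far the original procedure, and sums of
its values, can be specialized.

\begin{cor}\label{cor:poles}
Let $T$ be an updown tableau whose class has $k$ circles and $m$ arcs.
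\begin{itemize}
\item[(i)] The pole of $E_T$ at $\om=\de$ has order exactly $k+m$. Thus
$E_T$ is regular if and only if $T$ is alone in its class, and then
$\Ec_T=\overline{E_T}$.
\item[(ii)] If $T$ is restricted and $k=0$, then $\Ec_T=F_\es$. This
holds for every standard tableau.
\item[(iii)] If $k>0$, then $\Bc_n(\de)$ has no complete set of pairwise
orthogonal primitive idempotents consisting of values of regular linear
combinations of the seminormal idempotents.
\end{itemize}
\end{cor}

\begin{proof}
For $k=0$ the only matrix unit in Lemma~\ref{lem:units} is $F_\es$.
Together with Lemma~\ref{lem:alg}, this gives (i) and the first claim in
(ii). Let $T$ be standard. Reversing a circle would produce a tableau with
a removal whose shape has $n$ boxes, so $k=0$. Since $\ga(T)=1$,
Proposition~\ref{prop:class}(ii) shows that $T$ is restricted. Finally,
the values in (iii) form the direct sum of the local algebras
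$\overline\Ac$ over all classes. The only primitive idempotents of this
sum are the $F_\es$, and $F_\es$ is not primitive in $\Bc_n(\de)$ when
$k>0$.
\end{proof}

\begin{example}
Take $\de=0$ and the class of length $3$ from Example~\ref{ex:class}. Here
\[
T_\es=((1),(2),(1)),\qquad T_{\{3\}}=((1),\es,(1)),\qquad D=e_2 .
\]
We have $\ga(T_\es)=(\om+2)(\om-1)/(2\om)$, so that $g=-1$. With
$p=(1+s_1)/2$ we find
\[
F_\es=e_1e_2\,p+p\,e_2e_1-e_1/2,\qquad F_{\{3\}}=e_1 .
\]
Then $G_\es=p\,e_2e_1$ and $G_{\{3\}}=e_1e_2\,p$. Hence $G=F_\es+e_1/2$
and $G^{-1/2}=-F_\es+e_1/4$. The theorem gives the orthogonal primitive
idempotents
\[
\Ec_{T_\es}=p\,e_2e_1-e_1/4,\qquad \Ec_{T_{\{3\}}}=e_1e_2\,p-e_1/4
\]
of $\Bc_3(0)$. Both of the corresponding seminormal idempotents have a
simple pole at $\om=0$.
\qed
\end{example}

\begin{remark}
By Lemma~\ref{lem:unique}, the element $\di$ is characterized by relations
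which do not mention the diagram $D$. In this sense the idempotents
$\Ec_T$ are canonical, and $D$ only serves to compute them.

For $\de=N-2M$ the algebra $\Bc_n(\de)$ maps onto the centralizer of the
supergroup ${\rm OSp}(N|2M)$ in $(\CC^{N|2M})^{\otimes n}$; see
\cite{LZ}. The nonzero images of the $\Ec_T$ therefore decompose this
tensor space into indecomposable summands, with no restriction on $n$,
$N$ or $M$.
\end{remark}

\end{document}
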